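# Equivalence of Graph Transductions of Bounded Pathwidth by Transformation and Matrix Interpretation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to decide whether two MSO transductions produce isomorphic graphs on every input string, and more generally on every input graph of pathwidth at most $k$. The output graphs are arbitrary. Our technique is to cut a graph open into a string of layers, to interpret the layers by matrices, and to sum over all ways of cutting. Interpretations of polylogarithmic dimension turn out to distinguish all graphs of bounded pathwidth, which gives a computable bound on the length of a shortest counterexample. As a special case, it is decidable whether two deterministic two-way transducers agree up to rotation of their outputs.

## 1. Introduction

A transducer that outputs a graph determines that graph only up to isomorphism. The simplest instance is a labelled cycle. Suppose that on input $u\#v$ one transducer outputs $uv$ and another outputs $vu$. As string transducers they differ. If the outputs are closed into cycles they agree, by a rotation that depends on the input.

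For other graphs there is much more freedom. Components can be permuted, and in a chain of pieces glued along pairs of vertices every pair can be swapped. So there may be exponentially many candidates for an isomorphism.

The *equivalence problem* asks whether two transductions definable in monadic second-order logic (MSO) give isomorphic outputs on all inputs. It is decidable for deterministic two-way string transducers [10]. For inputs of bounded treewidth it is decidable when the outputs are strings or ordered trees [8]. Unordered rooted forests were treated in [3]. Bojańczyk and Schmude [5] pose the problem for graph outputs of bounded treewidth, and solve a variant in which isomorphism is replaced by a coarser relation. Equality up to rotation is decidable for one-way transducers [1]. To our knowledge, the problem for arbitrary output graphs was open even when the inputs are strings.

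We settle it for strings, and for all inputs of bounded pathwidth.

**Theorem 1.1.** *Given $k$ and two MSO transductions $f,g$ from graphs to graphs, all in incidence form, it is decidable whether the following holds for every graph $G$ of pathwidth at most $k$: $f$ is defined on $G$ if and only if $g$ is, and every output of $f$ on $G$ is isomorphic to every output of $g$ on $G$.*

Taking $f=g$ decides whether a transduction is a function up to isomorphism. We do not settle the problem for inputs of bounded treewidth.

Our starting point is the treatment of cycles by Sabel and Zantema [11]. They use markers to cut a cycle open into a string, and they interpret a cycle by the trace of a matrix product, which does not depend on the cut. We do both for graphs. Markers select separators, the pieces between them are interpreted by matrices, and summing over all choices takes over the role of the trace. The main work is to prove that this loses no information, even in very small dimension.

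Several other ingredients are borrowed. Factorization forests [12] were applied to path decompositions by Bojańczyk and Pilipczuk [4]. Bounding counterexamples by a rank is classical for weighted automata [13], and MSO-definable sums are known to have finite rank [9]. Isolating one of $N$ objects by $\log N$ tests is familiar from polynomial identity testing [2].

Section 2 fixes notation. Section 3 presents three transformations, and shows that a bounded number of rounds takes apart any graph of bounded pathwidth (Theorem 3.5). Section 4 presents the interpretations and proves that they are complete (Theorem 4.4). Section 5 derives the decision procedure, and Section 6 concludes.

## 2. Preliminaries

### 2.1. Graphs and Transductions

Structures are finite, relational and nonempty. Empty outputs are avoided by adding an isolated vertex to every output. A *graph* is a structure with unary relations (colours) and binary relations. Connectivity and path decompositions refer to the underlying undirected graph.

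A graph is in *incidence form* if its elements are vertices and edges, and its binary relations are the source and target functions. This is the usual representation that allows quantification over sets of edges.

An *MSO transduction* defines its output by formulas, on a fixed number of copies of the input. It has set parameters and a guard formula. Each valuation of the parameters that satisfies the guard gives one output, and we count outputs with multiplicity. To *guess* something is to encode it in parameters. Transductions are closed under composition [6].

The *type* of a structure with some named elements is the set of MSO sentences up to a fixed quantifier rank that hold in it. There are finitely many types. If two strings are concatenated, or two graphs are glued along named vertices, then the type of the result is computable from the types of the parts [6].

### 2.2. Factorization Forests

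**Theorem 2.1** (Simon [12]). *Given a morphism from words to a finite semigroup $M$, every nonempty word has a factorization tree of height at most $9|M|$ with the following property. Each inner node has either two children, or children that all have the same idempotent value.*

## 3. Transforming Graphs into Strings of Layers

We fix a number $\kappa\ge1$, which bounds the sizes of bags and separators.

### 3.1. The Transformation Layer

**Definition 3.1.** A *layered graph* is a graph with a partition into nonempty *layers* $L_1,\dots,L_m$, and with *cuts* $Z_j\subseteq L_{j+1}$ of size at most $\kappa$ for $0<j<m$. Every edge between different layers must join $L_j$ to $Z_j$ for some $j$. We put $Z_0=Z_m=\emptyset$. The order of the layers and the cuts are part of the structure.

Let $G$ be connected, and let $S,T$ be nonempty sets of at most $\kappa$ vertices. For a set $X$, let $\partial X$ consist of the vertices outside $X$ that belong to $S$ or have a neighbour in $X$. Call $X$ *rooted* if each of its vertices is joined to $S$ by a path inside $X$.

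Let $\mu$ be the least size of an $S$–$T$ separator, that is, of a set meeting all $S$–$T$ paths. Then $1\le\mu\le\kappa$. If $X\cap T=\emptyset$, then $\partial X$ is a separator. A *front* is a rooted set $X$ with $X\cap T=\emptyset$ and $|\partial X|=\mu$. For a separator $Z$ of size $\mu$, the vertices reachable from $S$ in $G-Z$ form a front with boundary $Z$.

**Lemma 3.2.**

1. *A union of fronts is a front. If a rooted set is contained in a front, then there is a least front containing it.*
2. *Fix $\mu$ disjoint $S$–$T$ paths, and let $X$ be a front. Every vertex of $\partial X$ lies on one of these paths. The vertices before it on that path are in $X$, and those after it are not.*

*Proof.* (1) The function $|\partial X|=|S\cup X\cup N(X)|-|X|$ is submodular. Hence the sets with $X\cap T=\emptyset$ and $|\partial X|=\mu$ are closed under union and intersection. Unions of rooted sets are rooted. In an intersection we keep only the vertices joined to $S$ inside it, which does not enlarge the boundary.

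(2) The paths exist by Menger's theorem, and each meets $\partial X$ exactly once. Each starts in $X\cup\partial X$, ends outside $X$, and can leave $X$ only through $\partial X$. ∎

Let $X\subseteq X'$ be fronts. We say that $X'$ *links* $X$ if $\partial X$ lies in a single component of $G[X'\setminus X]$. Let $J$ be the union of all fronts containing $X$ that do not link it; $X$ is one of them. The *successor* of $X$ is the least front containing $J\cup\partial J$, if there is one.

Let $X_1$ be the least front and $X_{j+1}$ the successor of $X_j$, and let $X_{m-1}$ be the last front obtained. Put $X_0=\emptyset$ and $X_m=V(G)$. We define $\mathsf{layer}(G,S,T)$ by
$$L_j=X_j\setminus X_{j-1},\qquad Z_j=\partial X_j .$$
If $X_1$ is empty, we omit this layer and its cut.

**Lemma 3.3.** *$\mathsf{layer}(G,S,T)$ is a layered graph, and an MSO transduction produces it from $(G,S,T)$.*

*Proof.* We have $\partial X_j\subseteq X_{j+1}\setminus X_j$, which gives the first claim.

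Every layer other than the first and the last is connected. Indeed, $X_{j+1}$ is not contained in the set $J$ formed for $X_j$, so it links $X_j$. Since $X_{j+1}$ is rooted, every vertex of $L_{j+1}$ is joined to $\partial X_j$ inside $L_{j+1}$.

The transduction guesses the two outer layers and the indices of the other layers modulo 3. The inner layers are then the monochromatic components, and their order is definable. The successor relation on fronts is definable, so the guard can check the guess. ∎

### 3.2. Completeness of the Transformations

The other two transformations delete a vertex and split a graph into components.

**Definition 3.4.** The class $\mathcal D_0$ consists of the one-vertex graphs. A graph $G$ is in $\mathcal D_{d+1}$ if one of the following holds:

- $G\in\mathcal D_d$;
- $G-v\in\mathcal D_d$ for some vertex $v$;
- all components of $G$ are in $\mathcal D_d$;
- $G$ is connected, and for some $S,T$ all layers of $\mathsf{layer}(G,S,T)$ are in $\mathcal D_d$.

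The *depth* of $G$ is the least $d$ with $G\in\mathcal D_d$.

By Lemma 3.3, each $\mathcal D_d$ is MSO-definable. Membership depends only on the underlying undirected graph.

**Theorem 3.5.** *From $\kappa$ one can compute $d$ such that every graph having a path decomposition with bags of size at most $\kappa$ is in $\mathcal D_d$.*

*Proof.* Give the vertices labels from $[\kappa]$ that are distinct within each bag. For an interval $W$ of bags, let $G_W$ be the subgraph induced by their union. Its two *interfaces* are the sets of vertices shared with the preceding and with the following bag. We name these vertices by side and label.

The types of such graphs form a finite semigroup under gluing, with a zero for mismatching interfaces. We take the quantifier rank large enough to express connectivity, and the existence of separators of size at most $\kappa$, between named vertices after deleting named vertices. Apply Theorem 2.1 to the sequence of bags.

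We prove the following claim by induction on $h$. It gives the theorem at the root, with $X=\emptyset$.

> If $W$ is a node of height at most $h$, then every union of components of $G_W-X$ has depth bounded in terms of $\kappa$, $h$ and $|X|$.

All bounds will be computable. Leaves have at most $\kappa$ vertices. Now let $W$ have children $W_1,\dots,W_m$, called *windows*, with interfaces $I_0,\dots,I_m$. The induction hypothesis gives:

$(*)$ A union of components of $G_W-X'$ that lies within $t$ consecutive windows has depth bounded in terms of $\kappa,h,t,|X'|$.

To see this, delete the interfaces of these windows and split into components. So we may assume that $m\ge4$ and that all windows have the same idempotent type. Then every nonempty sequence of consecutive windows has this type too.

*Step 1: uniformity.* Let $P=I_0\cap I_m$. As the types are equal, the sets $I_i\setminus P$ carry the same labels and are pairwise disjoint. So a vertex outside $P$ lies in at most two windows. Let $U_{a,b}$ be the graph on $W_a,\dots,W_b$ with $P$ deleted. Equality of types also gives three facts.

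1. For $a\le i<b$, whether two vertices of $I_i\setminus P$ are connected in $U_{a,b}$ depends only on their labels. This partitions the labels into *classes*. We write $I_i(K)$ for the vertices of $I_i$ with labels in the class $K$.
2. For $a\le i<j<b$, whether $I_i(K)$ and $I_j(K')$ are connected in $U_{a,b}$ depends only on $K$ and $K'$.
3. The least size of a separator between $I_{a-1}(K)$ and $I_b(K)$ in $U_{a,b}$ depends only on $K$.

If the sets in fact 2 are connected, then $K=K'$. Indeed, in $U_{1,4}$ the sets $I_2(K)$, $I_3(K')$, $I_1(K)$, $I_2(K')$ are then connected one to the next, and fact 1 applies.

*Step 2: long components.* Call a window *marked* if it meets $X\setminus P$. Let $X^*$ consist of $X$, $I_0$, $I_m$ and the interfaces of the marked windows. Its size is bounded, so it suffices to bound the depth of a component $C$ of $G_W-X^*$.

By $(*)$ we may assume that $C$ lies in a maximal sequence $W_a,\dots,W_b$ of unmarked windows, and meets at least two of $I_{a+1},\dots,I_{b-2}$. By facts 1 and 2 there is a class $K$ such that
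$$C\cap I_i=I_i(K)\qquad(a+1\le i\le b-2).$$
Here we use that the required connections already exist in $U_{i,i+1}$ and, for $i\le b-3$, in $U_{i,i+2}$. These graphs avoid $X^*$.

Put $S=I_{a+1}(K)$ and $T=I_{b-2}(K)$, and consider fronts in $C$. By fact 3, every window $W_i$ with $a+2\le i\le b-2$ contains an $S$–$T$ separator of minimum size.

Write $C_{\le i}$ and $C_{>i}$ for the parts of $C$ in the windows up to $W_i$ and after $W_i$. For $a+1\le i\le b-2$, let $A_i\subseteq C$ be the component of $U_{i,i+1}$ containing $I_i(K)$. Then $C_{\le i}\cup A_i$ is connected and contains $S$. Likewise, $C_{>i}\cup A_i$ is connected and contains $T$.

*Step 3: fronts are local.* The *position* of a front $Y$ is the least index $p$ of a window meeting $\partial Y$. With $c=3\kappa+4$ we claim that
$$C_{\le p-c}\subseteq Y,\qquad Y\cup\partial Y\subseteq C_{\le p+c}.\tag{1}$$

Suppose that $\partial Y$ meets both $C_{\le i}$ and $C_{>i}$ but misses $A_i$. Then $A_i$ is contained in $Y$ or disjoint from it. In the first case, the Menger path through a vertex of $\partial Y\cap C_{\le i}$ visits $I_i(K)\subseteq Y$ afterwards. In the second case, the Menger path through a vertex of $\partial Y\cap C_{>i}$ visits $I_i(K)$ before, outside $Y$. Both contradict Lemma 3.2(2).

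Each vertex lies in at most three sets $A_i$. Hence $\partial Y$ meets only windows with indices from $p$ to $p+3\kappa+2$. Now $C_{\le p-2}\cup A_{p-2}$ misses $\partial Y$, so it is contained in $Y$. For $i=p+3\kappa+3$, the set $C_{>i}\cup A_i$ misses $\partial Y$, so it is disjoint from $Y$. If one of these two indices is out of range, the corresponding inclusion in (1) is trivial. This proves (1).

*Step 4: layers are short.* Let $Y$ have position $p$, and put $i=p+c+2$. A front $Y'$ of position at least $p+2c+3$ contains $C_{\le i+1}$. The Menger paths join $\partial Y$ to $A_i$ inside $C_{\le i}\setminus Y$, and $A_i$ misses $Y$. So $Y'$ links $Y$.

Hence the set $J\cup\partial J$ formed for $Y$ lies in $C_{\le p+3c+2}$. If $p+4c+3\le b-2$, a minimum separator in $W_{p+4c+3}$ gives a front that contains this set and lies in $C_{\le p+5c+3}$. Otherwise $b\le p+4c+4$. In both cases the layer following $Y$ lies within $6c+3$ consecutive windows. So does the first layer, because $W_{a+2}$ contains a minimum separator.

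Finally, $L_j-Z_{j-1}$ is a union of components of $G_W-(X^*\cup Z_{j-1}\cup Z_j)$. By $(*)$, all layers of $\mathsf{layer}(C,S,T)$ have bounded depth. Therefore so does $C$. ∎

## 4. Matrix Interpretations for Graphs

### 4.1. A Common Framework

**Definition 4.1.** A *scheme* is an MSO transduction whose outputs are sets with a colouring and a fixed number of partial functions $\pi_1,\dots,\pi_c$, called *pointers*. A *table* of *dimension* $q$ assigns a complex number $\omega(a,i,i_1,\dots,i_c)$ to each colour $a$, each *state* $i\in[q]$, and all $i_1,\dots,i_c\in[q]\cup\{\bot\}$. A scheme and a table define the *interpretation*
$$\varphi(A)=\sum_{\text{outputs }V}\ \sum_{s:V\to[q]}\ \prod_{v\in V}\omega\bigl(\mathrm{col}(v),s(v),s(\pi_1v),\dots,s(\pi_cv)\bigr),$$
where an undefined pointer gives $\bot$.

Interpretations are *sound*: isomorphic structures get equal values. For example, take a labelled cycle with a pointer to the next position, and put $\omega(a,i,j)=\langle a\rangle_{ij}$. The value is the trace of the product of the matrices $\langle a\rangle$ along the cycle, as in [11].

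**Lemma 4.2** (Substitution). *Let $\mathcal S_0$ and $\mathcal S$ be schemes. Suppose that formulas assign to some output elements $v$ of $\mathcal S_0$ a structure $D_v$ on a subset of the input. Suppose that these parts form a fixed number of definable families, each consisting of disjoint parts.*

*Then there is a scheme with the following property. Take a table for $\mathcal S_0$ and interpretations $\varphi_1,\dots,\varphi_q$ for $\mathcal S$, all of dimension $q$. Inserting the factors $\varphi_{s(v)}(D_v)$ into the sum for $\mathcal S_0$ gives an interpretation of dimension $q$ for this scheme.*

*Proof.* For each family, add the parameters and copies of $\mathcal S$, and run $\mathcal S$ inside every part. Since the parts are disjoint, a valuation for the family is an independent choice of a valuation for each part. Give each element produced in $D_v$ a further pointer to $v$. Its weight is read from the table of $\varphi_{s(v)}$. ∎

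To attach a state to a definable set, we guess one of its elements. This multiplies values by a positive integer that depends only on the sets involved. Such factors affect none of the arguments below, and we suppress them. We use the following observations throughout.

- With one fixed scheme we can form linear combinations of $u$ interpretations, at the cost of a factor $u$ in the dimension. We can also form products of a fixed number of interpretations, and merge finitely many schemes into one.
- For a fixed scheme and dimension, values are polynomials in the table. So finitely many polynomial inequations that can be satisfied separately can be satisfied together.
- Let a table depend polynomially on some variables. On any finite set of structures, each coefficient of the value is a linear combination of interpretations of the same dimension.

**Definition 4.3.** A class of structures is *resolvable* if there are a scheme and a number $e$ with the following property. Whenever $O$ is a set of pairwise non-isomorphic members of total size at most $n$, the interpretations of dimension $\lceil\log_2(n+2)\rceil^{e}$ span $\mathbb C^O$.

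We call such dimensions *small*. Small dimensions are closed under products, and under replacing $n$ by a polynomial in $n$.

**Theorem 4.4** (Completeness). *For every $d$ and every signature, the graphs in $\mathcal D_d$ form a resolvable class. The scheme and the exponent are computable.*

The proof is by induction on $d$, for all signatures at once. The class $\mathcal D_0$ has finitely many isomorphism types, and each is definable. For the rest of this section we assume the theorem for $\mathcal D_d$. The four cases of Definition 3.4 are definable, so guards allow us to treat them separately. All constructions will be effective.

### 4.2. Vertices and Components

**Lemma 4.5.** *The graphs $G$ with $G-v\in\mathcal D_d$ for some $v$ form a resolvable class.*

*Proof.* Encode $(G,v)$ by $G-v$, with new colours recording the colours and loops of $v$ and all edges at $v$. The encoding determines $G$. The encodings with $G\in O$ and $G-v\in\mathcal D_d$ have total size at most $n^2$.

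Choose a combination of interpretations of small dimension that is the indicator of one such encoding. Sum it over all $v$ with $G-v\in\mathcal D_d$. The result is nonzero exactly on the corresponding graph of $O$. ∎

For components we need a fact about polynomials with few monomials.

**Lemma 4.6.** *Let $V\subseteq\mathbb C^t$ be the image of an affine space under a polynomial map. Suppose that $V$ is closed under scalar multiplication and spans $\mathbb C^t$. Let $V_u$ be the set of sums of $u$ elements of $V$. Then no nonzero polynomial with fewer than $2^u$ monomials vanishes on $V_u$.*

*Proof.* We use induction on $u\ge1$. The set $V_u$ is also a polynomial image of an affine space, and no coordinate vanishes on it identically. This settles the case of a single monomial. It also allows us to divide a polynomial that vanishes on $V_u$ by any coordinate dividing it.

So suppose that $F=F_0+x_bF_1$ vanishes on $V_u$, where $F_0,F_1\ne0$ and $F_0$ does not involve $x_b$. One of $F_0,F_1$ has fewer than $2^{u-1}$ monomials.

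Suppose it is $F_1$. For $y\in V_{u-1}$ and $v\in V$ we have $F(y+zv)=0$ for all $z\in\mathbb C$. So the gradient of $F$ at $y$ annihilates $V$, and hence is zero. Thus $\partial F/\partial x_b$ vanishes on $V_{u-1}$. It has as many monomials as $F_1$, contradicting the induction hypothesis.

Suppose it is $F_0$. Choose $v\in V$ with $v_b\ne0$, and let $\pi$ be the projection along $v$ onto the hyperplane $x_b=0$. Then $\pi(V_{u-1})\subseteq V_u$, so $F_0$ vanishes on $\pi(V)_{u-1}$. This contradicts the induction hypothesis for $\pi(V)$. ∎

**Lemma 4.7.** *The graphs all of whose components are in $\mathcal D_d$ form a resolvable class.*

*Proof.* Let $C_1,\dots,C_t$ be the isomorphism types of components occurring in $O$. Let $V$ consist of the scalar multiples of the vectors $(\varphi(C_1),\dots,\varphi(C_t))$, where $\varphi$ ranges over the interpretations that resolve these graphs. Put $u=\lceil\log_2(n+1)\rceil$.

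For $x\in V_u$, the function $G\mapsto\prod_b x_b^{a_b(G)}$ is an interpretation of small dimension by Lemma 4.2. Here $a_b(G)$ counts the components of type $C_b$. Different members of $O$ give different monomials. By Lemma 4.6, no nontrivial combination of these monomials vanishes on $V_u$. ∎

### 4.3. Orderings of Cuts

From now on we consider layered graphs whose layers are in $\mathcal D_d$. For $i<j$, the *segment* from $Z_i$ to $Z_j$ consists of the layers $L_{i+1},\dots,L_j$ and the vertices of $Z_j$. Of the relations involving $Z_j$, only the edges between $L_j$ and $Z_j$ are retained. The cuts $Z_i$ and $Z_j$ are its *ends*. A *slice* is a segment with one layer. We write $BB'$ for the concatenation of consecutive segments.

For orderings $\alpha,\beta$ of the two ends, $B^{\alpha,\beta}$ denotes $B$ with these vertices named. An ordered slice can be encoded as its layer with additional colours. So the ordered slices form a resolvable class.

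Let $H(B)$ be the group of pairs of permutations induced on the two ends by automorphisms of $B$. An interpretation $\varphi$ gives a matrix $(\varphi(B^{\alpha,\beta}))_{\alpha,\beta}$, which is invariant under $H(B)$. The invariant matrices have a basis consisting of the indicator matrices $E(B^{\alpha,\beta})$ of the orbits. This basis has at most $(\kappa!)^2$ elements. By gluing isomorphisms we obtain
$$E(B^{\alpha,\beta})\,E(B'^{\beta,\gamma})=\lambda\,E((BB')^{\alpha,\gamma})\quad\text{for some }\lambda>0.\tag{2}$$

A family of interpretations *covers* $B$ if its matrices span all invariant matrices of $B$. If two families cover $B$ and $B'$, then by (2) their matrix products cover $BB'$. These products are interpretations whenever the common end is definable.

The next lemma deals with the exponentially many ways of ordering the cuts.

**Lemma 4.8.** *There is a scheme whose interpretations of small dimension cover every segment of size at most $n$.*

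*Proof.* Slices are covered by assumption.

*Step 1: a measure.* Let $P^-(B)$ and $P^+(B)$ be the projections of $H(B)$ to the left and right end. Put
$$K^-(B)=\{a:(a,1)\in H(B)\},\qquad K^+(B)=\{b:(1,b)\in H(B)\}.$$
For $(a,b)\in H(B)$ we have $a\in K^-(B)$ if and only if $b\in K^+(B)$. Moreover $P^-/K^-\cong P^+/K^+$, by Goursat's lemma. Let $r(B)\le\kappa!$ be the order of this group.

The group $H(BB')$ is the relational composition of $H(B)$ and $H(B')$. So extending a segment to the right can only shrink $P^-$ and enlarge $K^-$. The same holds for $P^+$ and $K^+$ when extending to the left. Thus $r$ cannot increase under extension. If it stays the same under a one-sided extension, then the two groups at the unchanged end stay the same.

*Step 2: blocks.* Until Step 4, we assume that segments carry an additional relation that specifies the group $H$ of each slice. Then the groups of all subsegments are MSO-definable: quantify over orderings of the cuts, and compose the groups with a finite automaton.

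We construct schemes covering all $B$ with $r(B)\ge r$, by downward induction on $r$. The case $r=\kappa!+1$ is vacuous.

Let $r(B)=r$. Going from left to right, repeatedly cut off the shortest segment of measure $r$. This gives a definable factorization $B=B_1\cdots B_pB'$ with $p\ge1$, where $B'$ is absent or has measure greater than $r$. Each *block* $B_j$ is a slice, possibly preceded by a segment of measure greater than $r$. By induction, one family of *block interpretations* covers all blocks and $B'$.

It remains to cover $R=B_1\cdots B_p$, and we may assume $p\ge2$. Every product of consecutive blocks has measure $r$.

*Step 3: a product of invertible matrices.* Let $\Omega_j$ be the set of orderings of the right end of $B_j$. Put $P_j=P^+(B_j)$ and $K_j=K^+(B_j)$. By Step 1, these are also the groups $P^+$ and $K^+$ of every product of blocks ending in $B_j$.

Suppose an automorphism of $B_jB_{j+1}$ induces $(a,b,c)$ on the three block ends. Then
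$$b\in K_j\iff a\in K^-(B_j)=K^-(B_jB_{j+1})\iff c\in K_{j+1}.$$
Moreover, $c$ ranges over all of $P_{j+1}$. Both quotients have order $r$, so this identifies $P_j/K_j$ with $P_{j+1}/K_{j+1}$. Call the common group $Q$.

Put $d_j=\kappa!\,|K_j|/|\Omega_j|$, a definable positive integer. Let $F_j$ be the space of $K_j$-invariant row vectors indexed by $\Omega_j\times[d_j]$. The group $Q$ acts freely on $\Omega_j/K_j$. So all $F_j$ are free $\mathbb C[Q]$-modules of dimension $\kappa!$, and hence are isomorphic.

For $j<p$, consider the matrix with rows $\Omega_j\times[d_j]$ and columns $\Omega_{j+1}\times[d_{j+1}]$ given by
$$M_j\bigl((\alpha,s),(\beta,s')\bigr)=\sum_{\alpha'}\ \sum_{l=1}^{(\kappa!)^6}c_{s,s',l}\;\varphi_{s,s',l}(B_j^{\alpha',\alpha})\;\psi_{s,s',l}(B_{j+1}^{\alpha,\beta}).$$
Here the $\varphi$ and $\psi$ are block interpretations, and $\alpha'$ ranges over the orderings of the left end of $B_j$. Let $\xi$ denote the tuple of all coefficients and tables in this formula.

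The matrix $M_j$ is invariant under the automorphisms of $B_jB_{j+1}$. It therefore induces a $Q$-linear map $F_j\to F_{j+1}$.

Conversely, for a fixed $j$ every $Q$-linear map arises from some $\xi$. Indeed, averaging over $K_j$ and then applying the map gives an invariant matrix. For fixed $s,s'$, this matrix is a combination of at most $(\kappa!)^2$ orbit indicators. Each of these is a multiple of a product of orbit indicators of $B_j$ and $B_{j+1}$, summed over $\alpha'$. Each of those two factors is a combination of at most $(\kappa!)^2$ block interpretations.

In particular, for each $j$ the determinant of the induced map is a nonzero polynomial in $\xi$. Hence a single $\xi$ makes all the maps $M_1,\dots,M_{p-2}$ invertible.

Fix orderings $\alpha,\beta$ of the ends of $R$, and any $\alpha_1\in\Omega_1$. Let $x\in F_1$ be the indicator of $K_1\alpha_1\times\{1\}$, and let $y\in F_p$ be the indicator of $K_p\beta\times\{1\}$. By freeness, some $Q$-linear map sends $x$ to $y$. Using a second tuple $\xi'$ for $M_{p-1}$, we can therefore arrange that $xM_1\cdots M_{p-1}=y$.

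Now form
$$E(B_1^{\alpha,\alpha_1})\,M_1\cdots M_{p-1},$$
entering and leaving the product in the coordinate $s=1$. This matrix is invariant under $H(R)$. Its row $\alpha$ is the indicator of $K^+(R)\beta$. Its rows outside $P^-(B_1)\alpha=P^-(R)\alpha$ vanish. So it equals $E(R^{\alpha,\beta})$.

By Lemma 4.2 the product is an interpretation of small dimension, for a fixed scheme. We guess two orderings of each block end, keep $s$ and $l$ in the states, and evaluate each block at most twice. This completes the induction on $r$.

*Step 4: removing the additional relation.* Choose a slice interpretation $\theta$ that takes distinct values on the non-isomorphic ordered slices of $B$. Such a $\theta$ exists because each pair can be distinguished separately. For the $j$-th slice $D_j$ and a pair $\gamma$ of permutations of its ends, put
$$\Delta_{j,\gamma}=\prod_{(\alpha,\beta)}\Bigl(\theta\bigl(D_j^{\gamma(\alpha,\beta)}\bigr)-\theta\bigl(D_j^{\alpha,\beta}\bigr)\Bigr).$$
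Permutations act freely on orderings. So $\Delta_{j,\gamma}=0$ if and only if $\gamma\in H(D_j)$.

Let $\varphi$ be an interpretation for structures with the additional relation. For each slice we guess a set $\Lambda_j$ of pairs of permutations, and use it in place of $H(D_j)$. These sets are encoded relative to guessed orderings of the cuts, which only contributes a constant factor. By Lemma 4.2,
$$\sum_{\Lambda}\ \varphi(B^{\alpha,\beta},\Lambda)\ \prod_j\ \prod_{\gamma\notin\Lambda_j}z\,\Delta_{j,\gamma}$$
is an interpretation of small dimension for each $z\in\mathbb C$.

A term vanishes unless $\Lambda_j\supseteq H(D_j)$ for all $j$. Among the remaining guesses, the correct one alone has the largest degree in $z$. The coefficient of that power of $z$ is the value of $\varphi$ with the correct relation, times a nonzero constant independent of $\alpha$ and $\beta$. So the covering property is retained. ∎

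### 4.4. Layered Graphs

**Lemma 4.9.** *The layered graphs with all layers in $\mathcal D_d$ form a resolvable class.*

*Proof.* It suffices to find a combination of interpretations of small dimension that is nonzero on exactly one member of $O$. Applying this to subsets of $O$ then gives a triangular system.

Let $O_0$ consist of the members with $m$ layers, for some $m$ that occurs. For $j=1,\dots,m$, partition $O_{j-1}$ by the isomorphism type of the segment from $Z_0$ to $Z_j$. Let $O_j$ be a smallest class. Call $j$ *branching* if there is more than one class. At most $\log_2n$ indices are branching, and $O_m$ has a single member $G$.

Fix orderings $\alpha_j$ of the cuts of $G$. Divide $G$ into the slices with branching index and the maximal segments between them. This gives $t\le2\log_2n+1$ pieces, with $m_1,\dots,m_t$ layers. For each piece we choose a combination of interpretations.

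- For a branching slice, we take the indicator of its ordered isomorphism type among all ordered slices occurring in $O$.
- For any other piece, we take a combination whose matrix on that piece is the indicator $E$ for the fixed orderings. It exists by Lemma 4.8.

On a graph with $m$ layers, evaluate these combinations on the corresponding pieces and multiply the matrices. On other graphs, let the value be zero.

Let $G'\in O_0$, and let $Z_j$ be the right end of a piece. If $G'\in O_j$, then by induction and (2) the row vector obtained at $Z_j$ is a positive multiple of an indicator vector. It indicates the orderings that make the initial segment of $G'$ isomorphic to that of $G$ ordered by $\alpha_j$.

If $G'\in O_{j-1}\setminus O_j$, then $j$ is branching. The vector becomes zero at $Z_j$, since a nonzero entry would give such an isomorphism. So the product is nonzero exactly on $G$.

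It remains to express the product by interpretations. By multilinearity we may assume that a single interpretation is used on each piece. Guess a division into pieces, together with orderings of their ends. Use states and a pointer to the preceding piece to number the pieces $1,\dots,t$. Apply the $i$-th interpretation to the $i$-th piece, and give each of its layers the weight $z_i$. By Lemma 4.2 this is an interpretation of small dimension, for a fixed scheme. The required product is the coefficient of $z_1^{m_1}\cdots z_t^{m_t}$. ∎

*Proof of Theorem 4.4.* Lemmas 4.5 and 4.7 treat the second and third case of Definition 3.4. For the fourth case, consider the layered graphs $\mathsf{layer}(G,S,T)$ with $G\in O$ and all layers in $\mathcal D_d$. Their total size is polynomial in $n$, and each determines its graph $G$.

Lemma 4.9 gives the indicator of any one of them. Sum this indicator over all admissible $S,T$, using Lemma 3.3. The result is nonzero on exactly the corresponding graph of $O$. ∎

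## 5. Deciding Equivalence

Consider an MSO transduction on strings. A *site* of a string is a pair of a position and a copy number. After annotating the string with the parameters, each site has a type, in which we include its copy number. A site is *single* if no other site of the string has the same type. The number of single sites is bounded by a computable constant.

We use the following observation twice. Suppose a definable function on the sites of $uv$ maps a site in one factor to a site $y$ in the other factor. Then $y$ is single in its factor, since any site of the same type there would also be an image.

**Lemma 5.1.** *If a transduction maps strings to graphs in incidence form, then its outputs have pathwidth bounded by a computable constant.*

*Proof.* Let the $i$-th bag contain the elements produced at position $i$. For each of the two cuts next to position $i$, add the vertices that are endpoints of an edge produced on the other side of that cut. Every incidence lies in a bag, and the bags containing any given element form an interval. The added vertices are single, so the bags have bounded size. ∎

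**Lemma 5.2.** *For a scheme on strings one can compute $C$ with the following property. For every interpretation $\varphi$ of dimension $q$, the matrix $(\varphi(uv))_{u,v}$ has rank at most $Cq^C$.*

*Proof.* Consider a string with parameters and with states on its sites, giving a dummy state to sites that are not output elements. Its *summary* consists of the type of the annotated string, the types of its single sites, and the states of these sites. The number of summaries is polynomial in $q$.

Fix summaries $\sigma$ for $u$ and $\tau$ for $v$. They determine whether the guard holds in $uv$. Pointers from $u$ into $v$ end in single sites. So the product of the weights of the sites of $u$ depends only on $\tau$ and on the parameters and states in $u$. The same holds with the two factors exchanged. Hence
$$\varphi(uv)=\sum_{\sigma,\tau}A_{\sigma,\tau}(u)\,B_{\sigma,\tau}(v)$$
for suitable functions $A_{\sigma,\tau}$ and $B_{\sigma,\tau}$. ∎

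*Proof of Theorem 1.1.* The graphs of pathwidth at most $k$ are the outputs of a computable MSO transduction on a regular set of strings [6]. After composing with it, we may assume that $f$ and $g$ read strings. Their domains are effectively regular, so we can check that they agree.

Next we write the parameters of both transductions into the letters. This makes $f$ and $g$ deterministic on a common regular domain $D$. We must decide whether $f(w)\cong g(w)$ for all $w\in D$.

By Lemma 5.1 and Theorem 3.5, all outputs lie in $\mathcal D_d$ for a computable $d$. Suppose that $w=a_1\cdots a_n$ is a shortest counterexample. Its outputs have size $O(n)$. By Theorem 4.4 there is an interpretation $\varphi$, for a fixed scheme and of dimension $q=(\log n)^{O(1)}$, with $\varphi(f(w))\ne\varphi(g(w))$.

Put $F(x)=\varphi(f(x))-\varphi(g(x))$ for $x\in D$, and $F(x)=0$ otherwise. By soundness, $F$ vanishes on all strings shorter than $w$. So the matrix
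$$\bigl(F(a_1\cdots a_i\,a_{j+1}\cdots a_n)\bigr)_{1\le i,j<n}$$
is triangular, with $F(w)\ne0$ on the diagonal. Its rank is $n-1$.

On the other hand, $F$ is a difference of two interpretations for fixed schemes on strings. By Lemma 5.2,
$$n-1\le 2Cq^C=(\log n)^{O(1)}.$$
All constants are computable, so this gives a computable bound on $n$. It remains to test the finitely many strings up to that length. ∎

**Corollary 5.3.** *It is decidable whether the outputs of two deterministic two-way transducers are rotations of each other on every input.*

*Proof.* Such transducers are effectively MSO transductions [7]. Close each output into a labelled directed cycle and apply Theorem 1.1. ∎

## 6. Conclusions

We proved that equivalence of MSO graph transductions is decidable on inputs of bounded pathwidth, with no restriction on the output graphs. The proof rests on a separation result: graphs of bounded pathwidth and size at most $n$ are distinguished by matrix interpretations of dimension polylogarithmic in $n$. The resulting bound on counterexamples is computable, but far too large for practical use.

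The problem for inputs of bounded treewidth remains open here, for two reasons. Theorem 3.5 uses path decompositions in an essential way. Moreover, on trees a rank argument bounds only the height of a smallest counterexample, so the same approach would need rank $o(\log n)$. It would therefore be useful to know whether interpretations of *constant* dimension distinguish all graphs of a given treewidth.
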